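\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathbf m}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\title{Counting self-avoiding walks and self-avoiding polygons in time $\exp(Cn^{(d-1)/d})$ and polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We count the self-avoiding walks and self-avoiding polygons of length $n$ on any $d$-dimensional lattice, $d\ge2$, in time $\exp(Cn^{(d-1)/d})$ and polynomial space. This removes the logarithmic factors from the best previous exponents. We also show that an exponent $o(n^{(d-1)/d})$ on all lattices would beat the transfer matrix method for counting, modulo any fixed integer, the tilings of a cube by any set of Wang tiles.
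\end{abstract}

\section{Introduction}
By a $d$-dimensional lattice we mean a locally finite simple graph on which $\Z^d$ acts freely by automorphisms, with finitely many orbits of vertices. One vertex is chosen as the origin. A self-avoiding walk (SAW) of length $n$ is a path with $n$ edges and no repeated vertex, and a self-avoiding polygon (SAP) of length $n$ is a cycle with $n$ edges. We write $c_n$ for the number of SAWs starting at the origin and $p_n$ for the number of SAPs up to translation. Exact values of these numbers are a main source of estimates for the growth constants and critical exponents of lattice polymers; see \cite{MS} for background.

For a long time all known algorithms took exponential time. On the square lattice, the transfer matrix method of Enting \cite{Enting} was refined to reach $p_{130}$ \cite{CJ} and $c_{79}$ \cite{Jensen}. On the cubic lattice, length doubling reached $c_{36}$ \cite{SBB}. Zbarsky \cite{Zbarsky} then observed that some cuts of the lattice must be crossed by few edges of the walk. Inclusion-exclusion over these cuts gave running times
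\[
\exp(C\sqrt{n\log n})\quad\text{for }d=2,\qquad \exp(C_dn^{(d-1)/d}\log n)\quad\text{for }d>2,
\]
with superpolynomial space. He suggested that pruning might lower the power of the logarithm for $d>2$.

To our knowledge these are still the best bounds. Algorithms that count paths in planar graphs \cite{Nederlof} or in unit disk graphs of bounded ply \cite{NS} apply to the square lattice, but have at least a factor $\log n$ next to $\sqrt n$ in the exponent. Time $\exp(C\sqrt n)$, times a polynomial in the size of the graph, is known for deciding whether a unit disk graph has a path of length $n$ \cite{FLPSZ}, but that algorithm does not count. As for hardness, Welsh \cite{Welsh} asked whether computing $c_n$ on $\Z^2$ is complete for the unary counting class $\#\mathrm P_1$. Li\'skiewicz, Ogihara, and Toda \cite{LOT} proved $\#\mathrm P$-completeness when a subgraph of $\Z^2$ is part of the input.

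In Sections~\ref{sec:2d} and~\ref{sec:high} we remove both logarithms and the need for large memory.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and every $d$-dimensional lattice, there is a constant $C$ such that $c_n$ and $p_n$ can be computed deterministically in time $\exp(Cn^{(d-1)/d})$ and space $n^{O(1)}$.
\end{theorem}

The algorithm also works in an arbitrary subgraph of the lattice, and it does not need planarity when $d=2$.

In Section~\ref{sec:lower} we give a matching reduction. For any set of Wang tiles and any modulus, we build a single lattice whose SAW counts up to length $O(L^d)$ give the number of tilings of a cube of side $L$, to that modulus. So the exponent in Theorem~\ref{thm:main} cannot be made $o(n^{(d-1)/d})$ unless all these tiling problems can be solved in time $\exp(o(L^{d-1}))$. This is conditional evidence of optimality for the theorem as a whole; we prove no lower bound for the particular lattice $\Z^d$ with $n$ as the only input. Section~\ref{sec:opt} contains remarks on implementation.

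\section{Faster algorithm for two dimensions}\label{sec:2d}
A \emph{$(d,b)$-graph} is a simple graph with a position $\pi(v)\in\Z^d$ for each vertex $v$, such that at most $b$ vertices share a position and adjacent vertices have positions differing by at most $1$ in each coordinate. Its degrees are less than $3^db$. We prove the following statement, for $d=2$ in this section and for $d>2$ in the next. Only the last estimate depends on the dimension, so we keep $d$ general until then.

\begin{theorem}\label{thm:graph}
Fix $d\ge2$ and $b$. Given a finite $(d,b)$-graph with its positions, distinct vertices $s,t$, and $n$ in unary, the SAWs of length $n$ from $s$ to $t$ can be counted deterministically in polynomial space, and in time $\exp(Cn^{(d-1)/d})$ plus a polynomial in the input size.
\end{theorem}

This implies Theorem~\ref{thm:main}. Choose a representative $v$ of each vertex orbit of the lattice, and give its translate by $g\in\Z^d$ the position $\lfloor g/R\rfloor$. For a large enough constant $R$, this makes the lattice a $(d,b)$-graph for some $b$. Only $O(n^d)$ vertices are within $n$ steps of a given one. We get $c_n$ by summing over $t$. For $n\ge3$, we get $2np_n$ by summing the number of SAWs of length $n-1$ from $s$ to $t$ over all representatives $s$ and all neighbors $t$ of $s$.

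We start from the sparse cuts of \cite{Zbarsky}, but use cuts at every scale, arranged in a shifted quadtree as in Arora's work \cite{Arora}. Charging each scale its own entropy is similar in spirit to the separator of \cite{TSP}, and recursion on separators is a standard way to save space (see \cite{FY} for grids). The point that makes exact counting possible is that each walk has one canonical shift, which can be recognized from only $O(\log n)$ additive statistics. This replaces inclusion-exclusion.

\subsection*{Choosing the cuts}
Delete all vertices whose position differs from $\pi(s)$ by more than $n$ in some coordinate, and translate so that $\pi(s)=0$. There remain $O(n^d)$ vertices. Let $h$ be the least integer with $2^h\ge2n+1$.

For each coordinate $i$ with $\pi_i(u)\ne\pi_i(v)$, the edge $uv$ has a \emph{crossing} located at the integer $\max(\pi_i(u),\pi_i(v))$. For a collection $F$ of edges, let $N_j(F,a)$ be the number of its crossings whose location is congruent to $a$ modulo $2^j$. For $0\le a<2^h$, write $a=\sum_{j=1}^ha_j2^{j-1}$ with $a_j\in\{0,1\}$. Call nonnegative integers $(m_0,\dots,m_h)$ \emph{admissible for $a$} if
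\[
m_0\le dn\qquad\text{and}\qquad 2m_j\le m_{j-1}-a_j\quad(1\le j\le h).
\]
Admissibility implies
\begin{equation}\label{eq:light}
m_j\le dn/2^j\qquad(0\le j\le h).
\end{equation}

\begin{lemma}\label{lem:shift}
For each SAW $P$ of length $n$, there is exactly one $a\in\{0,\dots,2^h-1\}$ for which $(N_0(P,a),\dots,N_h(P,a))$ is admissible.
\end{lemma}
\begin{proof}
We always have $N_0(P,a)\le dn$, and the $j$th inequality involves only $a_1,\dots,a_j$. Fix $a_1,\dots,a_{j-1}$. Let $A_0$ and $A_1$ be the values of $N_j(P,a)$ for $a_j=0$ and $a_j=1$, so that $A_0+A_1=N_{j-1}(P,a)$. The $j$th inequality says $A_0\le A_1$ if $a_j=0$, and $A_1<A_0$ if $a_j=1$. Exactly one of these holds.
\end{proof}

Now fix $a$. For $0\le j\le h$, the \emph{cells of level $j$} are the cubes
\[
(a,\dots,a)+2^jz+\{0,\dots,2^j-1\}^d,\qquad z\in\Z^d.
\]
All positions lie in a cube of side $2^{h+1}$ made of $2^d$ cells of level $h$. Choose such a cube $Q_a$ and call it the cell of level $h+1$. We identify a cell with the set of vertices positioned in it, and ignore empty cells. A cell of level $j+1$ splits into at most $2^d$ cells of level $j$, its \emph{children}. Order the vertices so that every cell is an interval.

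An edge between different cells of level $j$ has a crossing congruent to $a$ modulo $2^j$. By \eqref{eq:light}, a walk therefore uses at most $dn/2^j$ such edges when $a$ is its shift.

\subsection*{Removing the cycles}
Instead of recording how pieces of the walk are connected, we allow extra cycles and cancel them by signs. This is the boson--fermion cancellation of McKane \cite{McKane} and Parisi and Sourlas \cite{PS}. We carry the signs across cuts by counting inversions, as in the determinant method of Bodlaender, Cygan, Kratsch, and Nederlof \cite{BCKN}.

An \emph{arc} is an edge together with a direction and a color, red or blue. A set of arcs is \emph{valid at} a vertex $v\notin\{s,t\}$ if it has either no arc at $v$, or exactly one entering and one leaving arc, of the same color. It is valid at $s$ if it has exactly one arc there, blue and leaving. It is valid at $t$ if it has exactly one arc there, blue and entering.

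For any set $F$ of arcs, let $r(F)$ be the number of red arcs. Let $\inv(F)$ be the number of pairs of red arcs $u\to v$, $u'\to v'$ with $u<u'$ and $v>v'$. Put
\[
\sgn(F)=(-1)^{r(F)+\inv(F)},\qquad w(F)=\bigl(|F|,r(F),N_0(F,a),\dots,N_h(F,a)\bigr).
\]
Crossings are counted separately for each arc, so $w$ is additive over disjoint unions.

Let $Q$ be a cell, let $X$ be a set of arcs each having exactly one end in $Q$, and let $\m\in\Z_{\ge0}^{h+3}$. Define
\[
Z_a(Q,X,\m)=\sum_F\sgn(F\cup X),
\]
where $F$ runs over the sets of arcs inside $Q$ such that $w(F)=\m$ and $F\cup X$ is valid at every vertex of $Q$.

\begin{lemma}\label{lem:total}
The number of SAWs of length $n$ from $s$ to $t$ is
\begin{equation}\label{eq:total}
\sum_{a=0}^{2^h-1}\ \sum_{\substack{(m_0,\dots,m_h)\\ \text{admissible for }a}}\ \sum_{r=0}^n Z_a\bigl(Q_a,\emptyset,(n,r,m_0,\dots,m_h)\bigr).
\end{equation}
\end{lemma}
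\begin{proof}
A set $F$ that is valid everywhere is a vertex-disjoint union of a blue path from $s$ to $t$ and monochromatic directed cycles, possibly of length two. If $k$ of the cycles are red, the red arcs form a permutation of $r(F)$ vertices with $k$ cycles. Its sign is $(-1)^{\inv(F)}=(-1)^{r(F)-k}$, so $\sgn(F)=(-1)^k$.

Recoloring a cycle changes no coordinate of $w(F)$ except $r(F)$, over which we sum. Hence the colorings of a configuration with $\ell\ge1$ cycles contribute $(1-1)^\ell=0$. Only the paths remain, and by Lemma~\ref{lem:shift} each is counted once.
\end{proof}

\subsection*{The recursion}
Let $Q$ have children $Q_1,\dots,Q_k$, and let $X$ be as above. For a set $Y$ of arcs joining different children, let $X_i$ consist of the arcs of $X\cup Y$ with an end in $Q_i$. Let $g_i$ be the number of red arcs of $X\cup Y$ with one end before the interval $Q_i$ and the other end after it.

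\begin{lemma}\label{lem:rec}
Writing $r_i$ for the second coordinate of $\m_i\in\Z_{\ge0}^{h+3}$, we have
\begin{equation}\label{eq:rec}
Z_a(Q,X,\m)=\sum_Y\sgn(X\cup Y)\sum_{\substack{\m_1+\dots+\m_k\\=\m-w(Y)}}\ \prod_{i=1}^k(-1)^{g_ir_i}\sgn(X_i)\,Z_a(Q_i,X_i,\m_i).
\end{equation}
\end{lemma}
\begin{proof}
A set $F$ of arcs inside $Q$ splits uniquely as $Y\cup F_1\cup\dots\cup F_k$ with $F_i$ inside $Q_i$. The set $F\cup X$ is valid on $Q$ exactly when each $F_i\cup X_i$ is valid on $Q_i$. Since $w$ is additive, it remains to compare signs.

Arcs inside different children are never inverted, because the children are disjoint intervals. A red arc with no end in $Q_i$ is inverted with every red arc of $F_i$ if its ends are on opposite sides of $Q_i$, and with none otherwise. Therefore
\[
\inv(F\cup X)=\inv(X\cup Y)+\sum_i\bigl(\inv(F_i\cup X_i)-\inv(X_i)+g_i\,r(F_i)\bigr).
\]
Also $r(F\cup X)=r(X\cup Y)+\sum_i(r(F_i\cup X_i)-r(X_i))$. Adding the two identities gives the sign in \eqref{eq:rec}.
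\end{proof}

The algorithm evaluates \eqref{eq:total} by applying \eqref{eq:rec} depth first, without storing any table. A cell of level $0$ has at most $b$ vertices and is handled directly. The recursion has depth $O(\log n)$. Each call stores polynomially many arcs and counters, and its integers have $O(n\log n)$ bits, since they are signed counts of sets of at most $n$ arcs. So the space is polynomial.

To bound the time, consider a call on a cell of level $j+1$. An edge joining two of its children has an end in the first layer of the upper half of the cell, in one of the $d$ directions. Each of these layers has $2^{(j+1)(d-1)}$ positions, and each edge gives four arcs. So $Y$ is chosen from at most
\[
M_j=B\,2^{j(d-1)}
\]
arcs, where $B=2d\,6^db^2$.

Every arc of $Y$ contributes to $N_j(Y,a)$, and the coordinates of $\m$ never increase during the recursion. By \eqref{eq:light}, we therefore only list the sets $Y$ with $|Y|\le q_j=dn/2^j$. There are at most $S_j=\sum_{i\le q_j}\binom{M_j}{i}$ of them. For $0<z\le1$ we have $S_j\le z^{-q_j}(1+z)^{M_j}$, so
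\begin{equation}\label{eq:entropy}
\log S_j\le M_jz+q_j\log(1/z).
\end{equation}

The vectors $\m_1,\dots,\m_k$ can be chosen in at most $(dn+1)^{2^d(h+3)}=\exp(O(\log^2n))$ ways, and \eqref{eq:total} also has $\exp(O(\log^2n))$ terms. Each term of \eqref{eq:rec} needs at most $2^d$ recursive calls and polynomial additional work. Multiplying over the $h+1$ levels, the running time is at most
\begin{equation}\label{eq:time}
\exp\Bigl(O(\log^3n)+\sum_{j=0}^h\log S_j\Bigr).
\end{equation}

Now let $d=2$ and $\lambda_j=2^j/\sqrt n$. Taking $z=\min(1,\lambda_j^{-2})$ in \eqref{eq:entropy} gives
\[
\frac{\log S_j}{\sqrt n}\le
\begin{cases}
B\lambda_j&\text{if }\lambda_j\le1,\\
(B+4\log\lambda_j)/\lambda_j&\text{if }\lambda_j>1.
\end{cases}
\]
Any positive geometric progression with ratio $2$ satisfies
\begin{equation}\label{eq:geom}
\sum_{\lambda_j\le1}\lambda_j\le2,\qquad
\sum_{\lambda_j>1}\frac1{\lambda_j}\le2,\qquad
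\sum_{\lambda_j>1}\frac{\log\lambda_j}{\lambda_j}\le\sum_{i\ge0}\frac{(i+1)\log2}{2^i}<3.
\end{equation}
Thus $\sum_j\log S_j\le(4B+12)\sqrt n$, and the running time is $\exp(C\sqrt n)$.

\section{Faster algorithm for more than two dimensions}\label{sec:high}
For $d>2$ we run the same algorithm. It never records a matching of the edges crossing a cut, so the factorial number of such matchings, which costs a logarithm in \cite{Zbarsky}, does not appear.

Put $\lambda_j=2^j/n^{1/d}$. Then
\[
M_j=B\lambda_j^{d-1}n^{(d-1)/d},\qquad q_j=d\lambda_j^{-1}n^{(d-1)/d}.
\]
Taking $z=\min(1,\lambda_j^{-d})$ in \eqref{eq:entropy} gives
\[
\frac{\log S_j}{n^{(d-1)/d}}\le
\begin{cases}
B\lambda_j^{d-1}\le B\lambda_j&\text{if }\lambda_j\le1,\\
(B+d^2\log\lambda_j)/\lambda_j&\text{if }\lambda_j>1.
\end{cases}
\]
By \eqref{eq:geom}, we have $\sum_j\log S_j\le(4B+3d^2)n^{(d-1)/d}$. By \eqref{eq:time}, the running time is
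\[
\exp(Cn^{(d-1)/d}).
\]
This completes the proofs of Theorems~\ref{thm:graph} and~\ref{thm:main}.

\section{Limits on further improvement}\label{sec:lower}
When the graph is part of the input, a known reduction indicates that the power $(d-1)/d$ is right. De Berg et al.\ \cite{Framework} reduce satisfiability of a CNF formula of length $m$, in polynomial time, to Hamiltonicity of an induced subgraph of $\Z^d$ with $O(m^{d/(d-1)})$ vertices. A smaller power in Theorem~\ref{thm:graph} would thus solve satisfiability in time $2^{O(m^{1-\varepsilon})}$ for some $\varepsilon>0$, contradicting the Satisfiability Hypothesis of Stearns and Hunt \cite{SH}. Following \cite{MIT}, we use this in place of the Exponential Time Hypothesis, whose refutation has been announced \cite{ETH}.

That argument does not apply to Theorem~\ref{thm:main}, where the lattice is fixed and the only input is $n$. We now give a reduction for this setting which loses only a constant factor in the exponent.

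A \emph{tile set} is a finite collection of $d$-dimensional unit cubes with colored faces. Different tiles may be colored alike, and one color is called blank. Let $T_L$ be the number of ways to fill a cube of side $L\ge2$ with translates of the tiles so that touching faces have the same color and the blank faces are exactly the outer ones. Dimer coverings, independent sets, and proper colorings of the cube can all be counted in this form. So can the histories of a nondeterministic cellular automaton with $L^{d-1}$ cells over $L$ time steps. The transfer matrix method computes $T_L$ in time $\exp(O(L^{d-1}))$.

\begin{theorem}\label{thm:lower}
Fix $d\ge2$, a tile set, and an integer $q\ge2$. There are a connected $d$-dimensional lattice and a constant $K$ such that $T_L\bmod q$ can be computed in time $L^{O(1)}$ from the numbers $c_n$ with $n\le KL^d$. The same holds for $p_n$, on another connected $d$-dimensional lattice.
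\end{theorem}

The lattices need not be planar when $d=2$. As in Valiant's reduction for the permanent \cite{Valiant}, we first use negative edge weights to cancel unwanted paths, and then remove them by modular arithmetic.

\subsection*{Gadgets}
A \emph{gadget} is a finite multigraph with edge weights $\pm1$ and some half-edges, called \emph{legs}. A \emph{routing} is a set of vertex-disjoint paths, each running from one leg to another. It determines a partial matching of the legs. The weight of a routing, path, or cycle is the product of its edge weights times $x^v$, where $v$ is its number of vertices.

We work in the commutative $\Z[x]$-algebra whose basis is the partial matchings of the legs. The product of two matchings is their union if they use disjoint sets of legs, and $0$ otherwise. The empty matching is $1$, and $[\alpha\beta]$ denotes a single pair. The \emph{signature} of a gadget is the sum over its routings of the weight times the matching.

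To \emph{join} two legs is to make them into an edge of weight $1$. The new signature is obtained by keeping the terms that use both legs or neither, concatenating pairs, and discarding the terms in which a closed loop forms.

Let $y=x^2-x^4$. If $\Phi$ is an integer combination of matchings, let $\Phi^{(k)}$ be obtained by multiplying each matching with $r$ pairs by $y^{kr}$. Call $\Phi$ \emph{realizable} if $\Phi^{(k)}$ is a signature for some positive even $k$.

\begin{lemma}\label{lem:gadget}
If the partial matchings $\mu_1,\dots,\mu_p$ all use some common leg, then $1+\mu_1+\dots+\mu_p$ is realizable.
\end{lemma}
\begin{proof}
Take a $4$-cycle $u,v_1,u',v_2$ in which only the edge $u'v_2$ has weight $-1$. Attach legs $\alpha,\beta_1,\beta_2$ at $u,v_1,v_2$. The two paths from $\beta_1$ to $\beta_2$ cancel, and the two paths from $\alpha$ to $\beta_i$ have total weight $x^2-x^4$. So this gadget, the \emph{switch}, has signature
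\[
1+y[\alpha\beta_1]+y[\alpha\beta_2].
\]
Deleting the leg $\beta_2$, and negating both edges at $u$ if desired, gives a \emph{wire} with signature $1\pm y[\alpha\beta_1]$. We obtain two rules.

(i) \emph{If $\Phi$ and $\Psi$ are realizable, so is $\Phi\Psi$.} We may assume that they have the same legs, by adding legs at isolated vertices. Attaching a positive wire to every leg raises $k$ by $2$, so we may also assume that they are realized with the same $k$. For each leg, join its two copies to the legs $\beta_1,\beta_2$ of a new switch. The result has signature $(\Phi\Psi)^{(k+2)}$.

(ii) \emph{Suppose that a gadget with $2r$ legs has signature $1+y^c\Theta$, where $\Theta$ is an integer combination of perfect matchings. Then $1+\Theta$ and $1-\Theta$ are realizable.} To see this, attach wires in series to one leg, so as to set the sign and make the exponent a positive multiple of $2r$.

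Now take four legs $\alpha_1,\alpha_2,\beta_1,\beta_2$, and write
\[
e_{ij}=[\alpha_i\beta_j],\qquad E=\sum_{i,j}e_{ij},\qquad I=e_{11}e_{22},\qquad J=e_{12}e_{21}.
\]
Two switches joined by their $\alpha$ legs realize $1+E$. Each $1-e_{ij}$ is realizable by (ii). Since $E^2=2(I+J)$, rule (i) realizes
\[
(1+E)\prod_{i,j}(1-e_{ij})=(1+E)(1-E+I+J)=1-I-J.
\]
By (ii), $1+I+J$ is realizable too.

Take two copies of a gadget for $1+I+J$, the second with primed legs. Join $\beta_2$ to $\alpha_2'$ and $\beta_2'$ to $\alpha_2$. Either both copies are used or neither is. The term $II'$ contains a closed loop and is discarded. The terms $IJ'$ and $JI'$ each give $[\alpha_1\beta_1][\alpha_1'\beta_1']$, and $JJ'$ gives $[\alpha_1\beta_1'][\alpha_1'\beta_1]$. After renaming legs, (ii) realizes $1+2I+J$. Then (i) realizes
\[
(1+2I+J)(1-I-J)=1+I.
\]

It follows by induction that $1+\mu$ is realizable for every nonempty matching $\mu$. For one pair, use a wire and (ii). To add a pair, join a leg of the gadget already built to a leg of the gadget for $1+I$, and apply (ii).

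Finally, the common leg makes $\mu_i\mu_j=0$ for all $i,j$. So $\prod_i(1+\mu_i)=1+\sum_i\mu_i$, and (i) applies.
\end{proof}

\subsection*{Forcing a cube}
We add markings to the tiles so that they can only assemble into cubes. Name the faces of a tile $\pm1,\dots,\pm d$. A \emph{marked tile} is a tile with labels $\ell_1,\dots,\ell_d\in\{\text{first},\text{middle},\text{last}\}$ and with signals on its faces, subject to the following rules.

Face $-i$ is \emph{closed} if $\ell_i$ is first, and face $+i$ is closed if $\ell_i$ is last. The other faces are \emph{open}. The closed faces must be exactly the blank ones. For each $j=2,\dots,d$ there is a signal $j$, which may appear only on open faces among $\pm1,\pm j$. We require that
\begin{itemize}
\item face $+j$ carries signal $j$ if and only if face $-1$ does;
\item face $+1$ carries signal $j$ if and only if either $\ell_1$ and $\ell_j$ are both first, or face $-j$ carries signal $j$ and $\ell_1,\ell_j$ are not both last.
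\end{itemize}

The \emph{code} of an open face $\pm i$ consists of its color, its signals, and the labels $\ell_j$ for $j\ne i$. A \emph{patch} is a finite nonempty placement of marked tiles on $\Z^d$ in which every open face touches an open face with the same code. Its components are taken with respect to contact through open faces. A \emph{corner} is a marked tile all of whose labels are first.

\begin{lemma}\label{lem:cube}
Every component of a patch is a cube of side at least $2$, with exactly one corner and with all inner faces open. Forgetting the markings is a bijection from connected patches of side $L$, up to translation, to the tilings counted by $T_L$.
\end{lemma}
\begin{proof}
A tile with least coordinate sum in a component is a corner. Place it at $0$, and write $\mathbf e_i$ for the unit vectors. Along the $i$th axis, the label $\ell_i$ reads first, middle, \dots, middle, last, over some number $L_i\ge2$ of tiles. The other labels remain first.

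We claim that every $z$ in the box $\prod_i\{0,\dots,L_i-1\}$ holds a tile of the component, with $\ell_i(z)=\ell_i(z_i\mathbf e_i)$ for all $i$. This holds on the axes. For other $z$, use induction on the coordinate sum. If $z_i>0$, the tile at $z-\mathbf e_i$ has face $+i$ open. So $z$ holds a tile of the component, whose labels other than $\ell_i$ are as claimed. There are at least two such $i$, which gives all the labels. Thus the inner faces of the box are open and its outer faces are closed, and the box is the whole component.

The signals on the positive faces of a tile are determined by its labels and the signals on its negative faces. So in each slice of the box in directions $1$ and $j$, signal $j$ is forced to follow the staircase $(0,0),(1,0),(1,1),(2,1),\dots$ and to appear nowhere else. It stops before meeting a closed face exactly when $L_1=L_j$. Hence the box is a cube, and each tiling of a cube has exactly one valid marking.
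\end{proof}

\subsection*{Building the lattice}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take two legs, numbered $1$ and $2$, for each face direction and each possible code. Take four more legs $o,o',\sigma,\sigma'$. We give each marked tile $\theta$ a matching $\mu_\theta$. At each open face $f$ it will use the two legs $f^1,f^2$ belonging to the code of that face.

If $\theta$ is not a corner, its \emph{parent face} is the open face $-i$ with least $i$. On every other open negative face $f$, match $f^1$ with $f^2$, and call this a \emph{cap}. Let $f_1,\dots,f_r$ be the remaining open faces, in a fixed order. They are the open positive faces and the parent face, if there is one, so $r\ge1$. Add the pairs
\[
[o\,f_1^1],\ [f_1^2f_2^1],\ \dots,\ [f_{r-1}^2f_r^1],\ [f_r^2\,o'].
\]
If $\theta$ is a corner, replace $[o\,f_1^1]$ by the two pairs $[o\,\sigma]$ and $[\sigma'f_1^1]$.

Every $\mu_\theta$ uses $o$. By Lemma~\ref{lem:gadget}, some gadget has signature $(1+\sum_\theta\mu_\theta)^{(k)}$. Put a copy at every point of $\Z^d$, and join corresponding legs across each face. In every copy, join $o$ to $o'$. For polygons, also join $\sigma$ to $\sigma'$.

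Consider the cycles in this weighted periodic graph, up to translation. Those using none of these joining edges lie in one gadget, and their total weight is a fixed polynomial $P_0(x)$. Every other cycle gives a routing in each gadget. Group these cycles by the matchings of their routings. By the definition of the signature, their total weight is a sum over placements of marked tiles whose matchings concatenate to a single loop, with a factor $y^k$ for each pair. The legs fit together exactly when the placement is a patch.

Each component of a patch gives exactly one loop. Indeed, apart from its caps, each tile contains a circle with gaps at $f_1,\dots,f_r$. A gap that faces a cap is closed by that cap. At a parent face two gaps meet, and the two circles are spliced. The parent faces form a spanning tree of the cube, rooted at its corner, so the splices merge all the circles into one.

Hence only connected patches contribute. One of side $L$ has $L^d$ tiles, $2dL^{d-1}(L-1)$ open faces, and one corner, and each of these accounts for two used legs. By Lemma~\ref{lem:cube}, the total weight of the cycles is
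\begin{equation}\label{eq:cycles}
P_0(x)+\sum_{L\ge2}T_L\,y^{A(L)},\qquad A(L)=k\bigl(L^d+2dL^{d-1}(L-1)+1\bigr).
\end{equation}

For walks, attach each leg $\sigma$ and each leg $\sigma'$ to a new vertex of degree one instead of joining them. Let the origin be the new vertex at $\sigma$ in the copy at $0$. Call the new vertices at the legs $\sigma'$ \emph{targets}. Group the SAWs from the origin to a target as before. The patches that contribute have exactly one corner, located at $0$, and their loop is now cut open there. So these SAWs have total weight
\begin{equation}\label{eq:walks}
x^2\sum_{L\ge2}T_L\,y^{A(L)}.
\end{equation}

The function $A$ is strictly increasing, and the lowest term of $y^{A(L)}$ is $x^{2A(L)}$. Thus we can read off $T_2,\dots,T_L$ modulo $q$, one after another and in polynomial time, from the first $O(L^d)$ coefficients of \eqref{eq:cycles} or \eqref{eq:walks} modulo $q$.

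It remains to remove the weights. Add edges of weight $0$ periodically to make the graph connected, which changes neither series. Replace each edge of weight $\omega$ by $\omega'$ internally disjoint paths of length $3$, where $1\le\omega'\le q$ and $\omega'\equiv\omega\pmod q$. The result is a connected lattice. In the polygon case, for $n\ge3$, its count $p_{3n}$ is congruent to the coefficient of $x^n$ in \eqref{eq:cycles}. The coefficients with $n<3$ are fixed constants.

In the walk case, also attach a leaf to every target. A SAW of length $3n$ from the origin ends at a vertex of the weighted graph. It can take one more step either into a leaf, where it is stuck, or into an unused path of length $3$, where it has exactly one next step. So $c_{3n+1}-c_{3n+2}$ counts the SAWs of length $3n$ that end at a target. This number is congruent to the coefficient of $x^{n+1}$ in \eqref{eq:walks}.
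\end{proof}

Recall that a language is in $\oplus\mathrm P$ if membership is given by the parity of the number of accepting paths of a nondeterministic polynomial-time machine.

\begin{corollary}
Fix $d\ge2$. The following hold for $c_n$, and also for $p_n$.
\begin{enumerate}
\item If on every $d$-dimensional lattice $c_n$ can be computed in time $\exp(o(n^{(d-1)/d}))$, then for every tile set and every $q$, $T_L\bmod q$ can be computed in time $\exp(o(L^{d-1}))$.
\item If on every $d$-dimensional lattice $c_n$ can be computed in time $n^{O(1)}$, then every unary language in $\oplus\mathrm P$ is in $\mathrm P$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part is immediate from Theorem~\ref{thm:lower}.

For the second, take a one-tape machine that starts on an empty tape, guesses $m$ in unary, and runs the machine for the language on that input. Clock it so that all paths with guess $m$ halt after exactly $L(m)$ steps, where $L(m)$ is strictly increasing, polynomially bounded, and computable in time $m^{O(1)}$. The standard encoding of space-time diagrams by Wang tiles \cite{vEB}, with an initial and a final row, gives a two-dimensional tile set for which $T_{L+2}$ counts the paths accepting at step $L$. Membership of $m$ is then the parity of $T_{L(m)+2}$. For $d>2$, allow each additional face of a tile either to be blank or to have that tile's name as its color. This leaves $T_L$ unchanged. Now apply Theorem~\ref{thm:lower} with $q=2$.
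\end{proof}

\section{Optimization considerations}\label{sec:opt}
We have not optimized $C$, and we do not expect the algorithm as written to extend the known series. The factor $\exp(O(\log^3n))$ in \eqref{eq:time} is asymptotically harmless but very large at feasible lengths. It comes from dividing the statistics among the children again at every level. Storing the values of $Z_a$ reduces it to $\exp(O(\log^2n))$, at the price of superpolynomial memory. The bounds on $\log S_j$ decay geometrically away from $2^j\approx n^{1/d}$, so work on the constant should concentrate on the few levels near that scale.

Whether the special structure of $\Z^d$ allows time $\exp(o(n^{(d-1)/d}))$ remains open, as does Welsh's question for the square lattice.

\end{document}
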